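\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf A}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\bs}{\backslash}
\newcommand{\tG}{\widetilde G}
\newcommand{\tH}{\widetilde H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Api}{\mathcal A_\pi}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\JL}{JL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
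\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\title[A short proof of one direction of Guo--Jacquet]
{A short proof of one direction of the Guo--Jacquet conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of number fields, $D$ a quaternion algebra
over $F$ containing $E$, and $\pi$ a cuspidal representation of $\PGL_n(D)$ with
cuspidal Jacquet--Langlands transfer $\pi'$. Feigon, Martin and Whitehouse showed,
under local hypotheses, that a nonzero $\GL_n(E)$-period on $\pi$ forces $\pi'$ to
be symplectic with $L(1/2,\pi'_E)\ne0$.

We give a short proof which needs no local hypotheses. By Cauchy--Schwarz, the
period bounds from below the $L^2$-norms of pseudo-Eisenstein series on an inner
form of $\Sp_{4n}$. Landau's theorem on Laplace transforms turns this bound into a
pole of $L(s,\pi')L(2s,\pi',\Lambda^2)$ at $s=1/2$.
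\end{abstract}

\maketitle

\section{Introduction}

A nonzero period of a cusp form often implies that a central $L$-value is nonzero.
Such implications are usually obtained from an identity, either between two trace
formulas or for the period of a truncated Eisenstein series. Here we show that for
the periods of Guo and Jacquet an elementary inequality is enough.

\subsection{Background}
Let $F$ be a number field with ad\`ele ring $\A$, let $E/F$ be a quadratic
extension with character $\eta$, and let $D\supset E$ be a quaternion algebra over
$F$, possibly split. Regard $G=\GL_n(D)$ and its subgroup $H=\GL_n(E)$ as groups
over $F$, and write $Z$ for the center of $G$.

Throughout, $\pi$ is a cuspidal automorphic representation of $G(\A)$ with trivial
central character. As in \cite{FMW}, its Jacquet--Langlands transfer
$\pi'=\JL(\pi)$ to $\GL_{2n}(\A)$ (\cite{Bad}, \cite{BR}) is assumed to be
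cuspidal. One calls $\pi$ \emph{$H$-distinguished} if
\[
\int_{H(F)Z(\A)\bs H(\A)}\phi(h)\,dh\ne0\qquad\text{for some }\phi\in\pi,
\]
and one calls $\pi'$ \emph{symplectic} if $L(s,\pi',\Lambda^2)$ has a pole at $s=1$.
The $L$-function of the base change $\pi'_E$ is
$L(s,\pi'_E)=L(s,\pi')L(s,\pi'\otimes\eta)$.

Guo and Jacquet \cite{Guo} conjectured that if $\pi$ is $H$-distinguished, then
$\pi'$ and $\pi'\otimes\eta$ both have nonzero periods over $\GL_n\times\GL_n$.
By Friedberg--Jacquet \cite{FJ}, this conclusion holds exactly when $\pi'$ is
symplectic and $L(1/2,\pi'_E)\ne0$. The case $n=1$ is due to Waldspurger
\cite{Wal85}. The conjecture includes a converse for odd $n$, which we do not
consider.

\subsection{Main result}

\begin{thm}\label{intro-thm}
If $\pi$ is $H$-distinguished, then $\pi'$ is symplectic and $L(1/2,\pi'_E)\ne0$.
\end{thm}

The proof is completed in Section \ref{main-sec}. The main theorem of Feigon,
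Martin and Whitehouse \cite{FMW} is this statement under three further assumptions:
$E/F$ splits at infinity, $\pi$ has a supercuspidal component at a split place, and
$\pi$ has an $H$-elliptic component at some other place. They compare two relative
trace formulas. Xue and Zhang \cite{XZ} use a different comparison, again under
local hypotheses.

The unconditional statement is also known, and only the proof given here is new.
For split $D$ it is due to Pollack, Wan and Zydor \cite{PWZ}, who apply the residue
method of Jacquet--Rallis \cite{JR} to truncated Eisenstein series on $\Sp_{4n}$.
For general $D$ it is due to Matringe, Offen and Yang \cite{MOY}, who deduce it
from a much more precise local-global principle. Their argument uses relative
truncation and Maass--Selberg relations, the Euler factorization of an intertwining
period, and bounds for the poles of local intertwining periods.

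\subsection{Outline of method}
The group $G$ is the Siegel Levi subgroup of an inner form $\tG$ of $\Sp_{4n}$
which contains $\tH=\Sp_{2n}(E)$. Fix a vector $\varphi$ in the representation
induced from $\pi$. Each $\beta\in C_c^\infty(\R)$, with Laplace transform
$\hat\beta$, gives a pseudo-Eisenstein series $\theta_\beta$ on $\tG$.

In Section \ref{period-sec} we unfold the $\tH$-period of $\theta_\beta$. It is a
constant times $\hat\beta(1/2)$, and the constant can be made nonzero if $\pi$ is
$H$-distinguished. In Section \ref{L2-sec} we show, by counting lattice points,
that a slightly thickened $\tH$-period is a bounded linear form on $L^2$. Therefore
\begin{equation}\label{key}
|\hat\beta(1/2)|\ll\|\theta_\beta\|_2 .
\end{equation}
Now replace $\beta(x)$ by $\beta(x+r/2)$. By \eqref{key}, the squared norm grows at
least like $e^{r/2}$. Its Laplace transform in $r$ is essentially a matrix
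coefficient of the intertwining operator $M(s)$, which is expressed by
$L$-functions in Section \ref{int-sec}. Since a squared norm is nonnegative,
Landau's theorem produces a pole at $s=1/2$, and the theorem follows.

\subsection{Further remarks}
The proof uses no trace formula, no truncation or regularization, no contour shift,
and nothing about local $H$-invariant linear forms. Every period that occurs
converges absolutely, and split and nonsplit $D$ are treated together. We do quote
standard facts about $L$-functions on $\GL_{2n}$, local components of cusp forms,
intertwining operators and pseudo-Eisenstein series, as well as the theorem that
generic representations have no symplectic model. Each is stated where it is used,
and none involves the subgroup $H$.

The closest earlier work is \cite{PWZ}. For split $D$, the pair $(\tG,\tH)$ and the
passage from a pole at $s=1/2$ to the two $L$-functions are taken from there. The
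related pair $(\Sp_{4n},\Sp_{2n}\times\Sp_{2n})$ was studied by Ginzburg, Rallis and
Soudry \cite{GRS}. For that pair, Lapid and Offen \cite{LO} computed periods of
pseudo-Eisenstein series, and proved convergence of periods by the same comparison
of modulus characters that ends our proof of Proposition \ref{L2-prop}. The use of
the counting function $\nu$ in that proof goes back at least to Bernstein
\cite{Ber}. Norms of Eisenstein series or their residues have been used to bound
$L$-functions from below in \cite{LR}, \cite{Sar} and \cite{GL}. What we add is the
passage to the quaternionic group, and the observation that \eqref{key} and
Landau's theorem can replace the residue method.

\section{Notation}

For a group $R$ over $F$ put $[R]=R(F)\bs R(\A)$. When $R$ is unipotent or
semisimple, a convenient choice is to give $[R]$ volume $1$, and we do so except for
the groups $\tG$ and $\tH$ below.

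Write $E=F(\sqrt\tau)$ and $D=E\oplus Ej$, where $j^2\in F^\times$ and
$ja=\bar aj$ for $a\in E$. The formula $(a+bj)^\dagger=a+jb$ defines an
anti-involution of $D$. Its fixed space $E\oplus Fj$ has dimension $3$, so over a
field which splits $D$ it is the adjoint for a symmetric bilinear form. For a matrix
$g$ over $D$, let $g^\dagger$ be the transpose with $\dagger$ applied to each entry.
If $B\in\GL_d(D)$ and $B^\dagger=-B$, put
\[
\Sp(B)=\{g\in\GL_d(D):g^\dagger Bg=B\}.
\]
Over a field which splits $D$ we have $g^\dagger=b^{-1}\,{}^tg\,b$ with
$b\in\GL_{2d}$ symmetric. There $\Sp(B)$ becomes the symplectic group of the
alternating matrix $bB$.

Set
\[
J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix},\qquad \tG=\Sp(J),\qquad
\tH=\tG\cap\GL_{2n}(E)=\Sp_{2n}(E).
\]
Embed $G$ in $\tG$ by $m\mapsto\diag(m,(m^\dagger)^{-1})$. Let $P=GN$ be the block
upper triangular parabolic subgroup of $\tG$, with unipotent radical $N$. Then
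$P_H=P\cap\tH$ is the Siegel parabolic subgroup of $\tH$, with Levi subgroup $H$.
For $m\in G(\A)$ put $|m|=|\Nrd m|_{\A}$. Since $\Nrd=N_{E/F}\circ\det$ on $H$, the
modulus characters are
\begin{equation}\label{modulus}
\delta_P(m)=|m|^{2n+1},\qquad \delta_{P_H}(m)=|m|^{n+1}.
\end{equation}
Let $[G]^1\subset[G]$ and $[H]^1\subset[H]$ be defined by $|m|=1$. For $x\in\R$,
let $z_x\in Z(\A)$ be the positive real scalar, placed diagonally at infinity, with
$|z_x|=e^x$. We decompose the measures on $[G]$ and $[H]$ as $dx$ times measures on
$[G]^1$ and $[H]^1$. On $\pi$, integration over $[H]^1$ is a positive multiple of the
period in the introduction.

Fix maximal compact subgroups $K=\prod K_v$ of $\tG(\A)$ and $K_H$ of $\tH(\A)$ in
good position. We do not require $K_H\subset K$. Normalize the measures on $\tG(\A)$
and $\tH(\A)$ by the Iwasawa decompositions for $P$ and $P_H$, and define
\[
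t(um\kappa)=\log|m|,\qquad u\in N(\A),\ m\in G(\A),\ \kappa\in K.
\]
Let $\Api$ be the space of smooth, right $K$-finite functions $\varphi$ on
$N(\A)G(F)\bs\tG(\A)$ such that $m\mapsto\delta_P(m)^{-1/2}\varphi(mg)$ is a smooth
vector of $\pi$ for every $g$. For $\varphi\in\Api$ and a real-valued
$\beta\in C_c^\infty(\R)$, put
\[
f_\beta(g)=\beta(t(g))\varphi(g),\qquad
\theta_\beta(g)=\sum_{\gamma\in P(F)\bs\tG(F)}f_\beta(\gamma g),\qquad
\hat\beta(s)=\int_\R\beta(x)e^{-sx}\,dx .
\]
The norm of $L^2([\tG])$ is written $\|\cdot\|_2$.

\section{Periods of pseudo-Eisenstein series}\label{period-sec}

In this section we compute the integral of $\theta_\beta$ over $[\tH]$. Since
$[\tH]$ has finite volume, the following standard bound justifies the unfolding.

\begin{lem}\label{bounded-lem}
The sum $\sum_{\gamma\in P(F)\bs\tG(F)}|f_\beta(\gamma g)|$ is bounded on $\tG(\A)$.
\end{lem}

\begin{proof}
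Take a height $\|\cdot\|$ on $\tG(\A)$ as in \cite[I.2.2]{MW}. It satisfies
$\|g^{-1}\|=\|g\|\gg1$ and $\|gg'\|\ll\|g\|\|g'\|$, and
$\sum_{\gamma\in\tG(F)}\|\gamma\|^{-A}$ converges for some $A>0$. Each coset $P(F)g$
contains an element $g'=um\kappa$ with $u$ in a fixed compact set and $m$ in a fixed
Siegel set of $G$. Cusp forms decay rapidly and $\beta$ has compact support, so
$|f_\beta(g)|\ll\|g'\|^{-2A}$. Our sum is therefore
$\ll\sum_{\gamma\in\tG(F)}\|\gamma g\|^{-2A}$. After translating $g$ by $\tG(F)$, we
may assume $\|g\|\le2\|\gamma g\|$ for all $\gamma$. Then
$\|\gamma\|\ll\|\gamma g\|^2$, which gives the bound.
\end{proof}

\subsection{Orbits}
For $\gamma\in\tG(F)$ put $\tH_\gamma=\tH\cap\gamma^{-1}P\gamma$. Let
$p_\gamma:\tH_\gamma\to G$ send $h$ to the Levi component of $\gamma h\gamma^{-1}$.

\begin{lem}\label{orbit-lem}
If $\gamma\notin P(F)\tH(F)$, then one of the following holds.
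\begin{enumerate}
\item $\tH_\gamma$ has a normal unipotent subgroup $U$ which $p_\gamma$ maps onto the
unipotent radical of a proper parabolic subgroup of $G$.
\item $p_\gamma$ maps $U=\tH_\gamma$ isomorphically onto $\Sp(B)$, for some
$B\in\GL_n(D)$ with $B^\dagger=-B$.
\end{enumerate}
\end{lem}

\begin{proof}
Give the right $D$-module $W=D^{2n}$ of column vectors the form
$\langle x,y\rangle=x^\dagger Jy$. Its restriction to $V=E^{2n}$ is the symplectic
form defining $\tH$. Let $\iota$ be left multiplication by $\sqrt\tau$ on $W$. Then
$\iota^2=\tau$, $\langle\iota x,y\rangle=\langle x,\iota y\rangle$, and $\tH$ is the
centralizer of $\iota$ in $\tG$. The involution $x\mapsto(\iota x)\sqrt\tau^{\,-1}$
has eigenspaces $V$ and $Vj$. Hence every $\iota$-stable submodule of
$W=V\otimes_ED$ is generated by its intersection with $V$.

The group $P$ is the stabilizer of the Lagrangian $X_0=D^n\oplus0$. So $\tH_\gamma$
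is the stabilizer in $\tH$ of $X=\gamma^{-1}X_0$, and $p_\gamma$ is restriction to
$X$, once $\gamma$ is used to identify $\GL_D(X)$ with $G$. The submodule
$X_1=X\cap\iota X$ is $\iota$-stable, so $X_1=V_1D$ with $V_1=X_1\cap V$ isotropic.
Write $V_1^\perp$ for the orthogonal space of $V_1$ in $V$. As $\iota X$ is also
Lagrangian, we have $V_1^\perp D=X_1^\perp=X+\iota X$. Thus
\begin{equation}\label{splitting}
X_1^\perp/X_1=(X/X_1)\oplus\iota(X/X_1).
\end{equation}
Let $k=\dim_EV_1$. If $k=n$, then $X=V_1D$. Since $\tH(F)$ is transitive on the
Lagrangians of $V$, this would give $\gamma\in P(F)\tH(F)$. So $k<n$.

Suppose $k>0$. Let $U$ be the unipotent radical of the stabilizer of $V_1$ in $\tH$.
It acts trivially on $X_1$ and on $X_1^\perp/X_1$, so it lies in $\tH_\gamma$. It is
normal there because $\tH_\gamma$ stabilizes $V_1$. The map $u\mapsto u-1$ takes $U$
onto $\Hom_E(V_1^\perp/V_1,V_1)$, which is the space of $D$-linear maps
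$X_1^\perp/X_1\to X_1$ commuting with $\iota$. By \eqref{splitting}, the restriction
of such a map to $X/X_1$ is an arbitrary element of $\Hom_D(X/X_1,X_1)$. Hence
$p_\gamma(U)$ is the unipotent radical of the stabilizer of $X_1$ in $\GL_D(X)$,
and (1) holds.

Suppose $k=0$, so that $W=X\oplus\iota X$. Each $m\in\GL_D(X)$ has a unique extension
to $W$ commuting with $\iota$. For $x,x',y,y'\in X$,
\[
\langle x+\iota x',y+\iota y'\rangle=\langle x,\iota y'\rangle+\langle x',\iota y\rangle .
\]
So the form $\langle x,\iota y\rangle$ on $X$ is nondegenerate, and the extension of
$m$ lies in $\tG$ exactly when $m$ preserves this form. Its Gram matrix $B$ satisfies
$B^\dagger=-B$, and (2) holds.
\end{proof}

\subsection{Unfolding}
Define a continuous function on $\tG(\A)$ by
\[
\ell_\varphi(g)=\int_{K_H}e^{t(\kappa g)/2}\int_{[H]^1}\varphi(m\kappa g)\,dm\,d\kappa .
\]

\begin{prop}\label{unfold-prop}
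For all $g\in\tG(\A)$,
\[
\int_{[\tH]}\theta_\beta(hg)\,dh=\hat\beta(1/2)\,\ell_\varphi(g).
\]
\end{prop}

\begin{proof}
By Lemma \ref{bounded-lem}, the left side is the absolutely convergent expression
\[
\sum_{\gamma\in P(F)\bs\tG(F)/\tH(F)}\ \int_{\tH_\gamma(F)\bs\tH(\A)}f_\beta(\gamma hg)\,dh .
\]
Suppose $\gamma\notin P(F)\tH(F)$. Take $U$ as in Lemma \ref{orbit-lem}, put
$R=p_\gamma(U)$, and integrate over $[U]$ first. Since $|m|=1$ on $R(\A)$,
\[
\int_{[U]}f_\beta(\gamma uhg)\,du=\beta(t(\gamma hg))\int_{[R]}\varphi(m\gamma hg)\,dm .
\]
In case (1) this is zero because $\pi$ is cuspidal. In case (2), choose a finite
place $v$ where $D$ splits. Integration over $[R]$ is a linear form on $\pi$ which is
invariant under $R(F_v)\cong\Sp_{2n}(F_v)$. The representation $\pi_v\cong\pi'_v$ is
generic, since $\pi'$ is cuspidal \cite{Shal}. By Heumos and Rallis
\cite[\S3]{HR}, an irreducible generic unitary representation of $\GL_{2n}(F_v)$ has
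no nonzero $\Sp_{2n}(F_v)$-invariant linear form. So the integral is again zero.

Only $\gamma=1$ remains. By \eqref{modulus},
$\delta_P^{1/2}(z_x)\delta_{P_H}^{-1}(z_x)=e^{-x/2}$. The Iwasawa decomposition of
$\tH(\A)$ therefore turns this term into
\[
\int_{K_H}\int_{[H]^1}\varphi(m\kappa g)\int_\R\beta(x+t(\kappa g))\,e^{-x/2}\,dx\,dm\,d\kappa
=\hat\beta(1/2)\,\ell_\varphi(g).\qedhere
\]
\end{proof}

\begin{lem}\label{nonzero-lem}
If $\pi$ is $H$-distinguished, then $\ell_\varphi(1)\ne0$ for some $\varphi\in\Api$.
\end{lem}

\begin{proof}
Every $(K\cap G(\A))$-finite vector of $\pi$ has the form
$\delta_P^{-1/2}\varphi|_{G(\A)}$ with $\varphi\in\Api$. So we can choose $\varphi$
such that the continuous function
\[
w(\kappa)=e^{t(\kappa)/2}\int_{[H]^1}\varphi(m\kappa)\,dm,\qquad\kappa\in K_H,
\]
is nonzero at $1$. It is left invariant under $K_H\cap P(\A)$, so it is a function on
the image of $K_H$ in the compact space $P(\A)\bs\tG(\A)$. By the theorems of Tietze
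and Peter--Weyl, $\bar w$ is a uniform limit on this image of $K$-finite functions
$\xi$ on $P(\A)\bs\tG(\A)$. Each $\xi\varphi$ lies in $\Api$, and
$\ell_{\xi\varphi}(1)=\int_{K_H}\xi w$ tends to $\int_{K_H}|w|^2>0$.
\end{proof}

\section{An $L^2$ estimate}\label{L2-sec}

We now prove \eqref{key}.

\begin{prop}\label{L2-prop}
Let $\Omega$ be a sufficiently small compact neighborhood of $1$ in $\tG(\A)$. Then
\[
\int_{[\tH]}\int_\Omega|\Phi(hg)|\,dg\,dh\ll_\Omega\|\Phi\|_2
\qquad\text{for all }\Phi\in L^2([\tG]).
\]
\end{prop}

\begin{proof}
The fibers of the map $\Omega\to[\tG]$, $g\mapsto hg$, have at most
\[
\nu(h)=\#\bigl(\tG(F)\cap h\Omega\Omega^{-1}h^{-1}\bigr)
\]
elements. By Cauchy--Schwarz, the inner integral is at most
$\vol(\Omega)^{1/2}\nu(h)^{1/2}\|\Phi\|_2$. So it suffices to show that $\nu^{1/2}$ is
integrable over $[\tH]$.

The Lie algebra of $\tG$ is
\[
\fg=\left\{\begin{pmatrix}A&Y\\Y'&-A^\dagger\end{pmatrix}:
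A,Y,Y'\in M_n(D),\ Y^\dagger=Y,\ Y'^\dagger=Y'\right\},
\]
and the Lie algebra $\fh$ of $\tH$ consists of those matrices with entries in $E$.
The map $q(g)=g-g^{-1}$ sends $\tG$ to $\fg$ and commutes with conjugation. Its
differential at $1$ is multiplication by $2$. So for small $\Omega$ it is injective on
the archimedean projection of $\Omega\Omega^{-1}$, and then
\begin{equation}\label{count}
\nu(h)\le\#\bigl(\fg(F)\cap\Ad(h)\,q(\Omega\Omega^{-1})\bigr).
\end{equation}

For $y\in\R^n$, let $a_y=\diag(a_1,\dots,a_n)\in H(\A)$, where $a_i$ is the positive
real id\`ele of $F$ with $|a_i|_\A=e^{y_i}$. Let $\mathcal C$ be the chamber
$y_1\ge\dots\ge y_n\ge0$. The weight spaces of the $a_y$ on $\fg$ and $\fh$ are
defined over $F$. The positive weights $\alpha$ have the following multiplicities:
\[
\begin{array}{c|cc}
\alpha&\dim_F\fg_\alpha&\dim_F\fh_\alpha\\ \hline
y_i\pm y_k\ \ (i<k)&4&2\\
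2y_i&3&2
\end{array}
\]
Put $\Delta_\fg(y)=\exp\bigl(\sum_{\alpha>0}\alpha(y)\dim_F\fg_\alpha\bigr)$, and define
$\Delta_\fh$ in the same way. Reduction theory for $\Sp_{2n}$ over $E$ gives a compact
set $C\subset\tH(\A)$ such that
\[
\int_{[\tH]}\nu(h)^{1/2}\,dh\ll\int_{\mathcal C}\ \sup_{c\in C}\nu(a_yc)^{1/2}\,
\Delta_\fh(y)^{-1}\,dy .
\]
By \eqref{count}, $\nu(a_yc)\le\#(\fg(F)\cap\Ad(a_y)C')$ for a fixed compact set
$C'\subset\fg(\A)$. If a fixed compact subset of $\A$ is dilated by a positive real
id\`ele $a$, it contains $O(\max(1,|a|_\A))$ points of $F$. Applying this to each
coordinate in a basis of weight vectors gives $\nu(a_yc)\ll\Delta_\fg(y)$ for
$y\in\mathcal C$ and $c\in C$. Finally, the table shows that
\[
\Delta_\fg(y)^{1/2}\Delta_\fh(y)^{-1}=e^{-(y_1+\dots+y_n)},
\]
which is integrable over $\mathcal C$.
\end{proof}

\begin{cor}\label{key-cor}
If $\ell_\varphi(1)\ne0$, then $|\hat\beta(1/2)|\ll\|\theta_\beta\|_2$, with a constant
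independent of $\beta$.
\end{cor}

\begin{proof}
For small $\Omega$ we have $\int_\Omega\ell_\varphi\ne0$, by continuity. Integrate the
identity of Proposition \ref{unfold-prop} over $g\in\Omega$ and apply Proposition
\ref{L2-prop}.
\end{proof}

\section{Intertwining operators}\label{int-sec}

This section collects the standard material relating $\|\theta_\beta\|_2$ to
$L$-functions. For $\varphi\in\Api$ and $\Re s$ large, put
\[
M(s)\varphi(g)=e^{st(g)}\int_{N(\A)}\varphi(Jug)\,e^{st(Jug)}\,du,\qquad
\mu(s)=(M(s)\varphi,\varphi),
\]
where $(\varphi_1,\varphi_2)=\int_K\int_{[G]^1}\varphi_1(m\kappa)
\overline{\varphi_2(m\kappa)}\,dm\,d\kappa$. In this range the integral converges
absolutely, $\mu$ is holomorphic and bounded on vertical lines, and $M(s)$ is the
tensor product of local operators $M_v(s)$ \cite[II.1.6, II.1.9]{MW}. The inner
product formula for pseudo-Eisenstein series \cite[II.2.1]{MW}, which is proved by
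unfolding in the range of absolute convergence, says that
\begin{equation}\label{inner}
\|\theta_\beta\|_2^2=(\varphi,\varphi)\int_\R\beta(x)^2\,dx
+\frac1{2\pi i}\int_{\Re s=\sigma}\mu(s)\hat\beta(s)^2\,ds
\end{equation}
for real-valued $\beta$ and all large $\sigma$. We do not assume that $\pi$ is
self-dual; if it is not, then $\mu=0$.

\subsection{Local operators}

\begin{lem}\label{local-lem}
For each place $v$ there is a number $\sigma_v\in[0,1/2)$ such that $M_v(s)$ is
holomorphic on $K_v$-finite vectors for $\Re s>\sigma_v$.
\end{lem}

\begin{proof}
The representation $\pi'_v$ is generic and unitary. By \cite{Tad} and \cite{Vog}, it
is a full induced representation
\begin{equation}\label{standard}
\rho_1|\cdot|^{\lambda_1}\times\dots\times\rho_d|\cdot|^{\lambda_d},
\qquad -\tfrac12<\lambda_i<\tfrac12,
\end{equation}
with each $\rho_i$ in the unitary discrete series. The local Jacquet--Langlands map
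on Grothendieck groups sends $\pi'_v$ to $\pm\pi_v$. It commutes with twisting and
parabolic induction, preserves discrete series up to sign, and kills representations
induced from Levi subgroups that do not transfer (\cite{Bad}, \cite{BR}). So $\pi_v$
also has the form \eqref{standard}, with the same $\lambda_i$.

We now use the convergence theorem of Harish-Chandra and Langlands. Let $Q,Q'$ be
parabolic subgroups with a common Levi subgroup, and $\rho$ an irreducible tempered
representation of that subgroup. The theorem says that the intertwining integral
$\Ind_Q\rho_\lambda\to\Ind_{Q'}\rho_\lambda$ converges and is holomorphic where
$\Re\langle\lambda,\alpha^\vee\rangle>0$ for all roots $\alpha$ which are positive for
$Q$ and negative for $Q'$. (See \cite[IV.2]{Wal03} for finite $v$. At any place, the
product formula reduces it to the case of opposite parabolic subgroups, treated in
\cite[IV.4, XI.2]{BW}.)

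By induction in stages, $M_v(s)$ is such an integral followed by a translation. Here
$\rho=\bigotimes\rho_i$, $\lambda=(s+\lambda_1,\dots,s+\lambda_d)$, and the roots in
question are those in $N$. For these roots, $\langle\lambda,\alpha^\vee\rangle$ is a
positive multiple of $2s+\lambda_i+\lambda_k$ for some $i\le k$. So we may take
$\sigma_v=\max_i|\lambda_i|$.
\end{proof}

\subsection{$L$-functions}
Let $S$ be a finite set of places containing the archimedean ones and those where
$\pi'$ ramifies. We use three general facts about the unitary cuspidal representation
$\pi'$.
\begin{enumerate}
\item[(L1)] $L^S(s,\pi')$ is entire \cite{GJ}.
\item[(L2)] $L^S(s,\pi',\Lambda^2)$ is meromorphic on $\C$ and has at most a simple
pole at $s=1$. Indeed, it and $L^S(s,\pi',\Sym^2)$ are meromorphic and do not vanish
at $s=1$ \cite{Shah}, while their product $L^S(s,\pi'\times\pi')$ has at most a simple
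pole there \cite{JS}.
\item[(L3)] $L^S(s,\pi')$ is holomorphic and nonzero near $s=3/2$, and so is
$L^S(s,\pi',\Lambda^2)$ near $s=2$. Indeed, the Satake parameters satisfy
$|c_{v,i}|\le q_v^{1/2-1/(4n^2+1)}$, where $q_v$ is the order of the residue field
\cite{LRS}, so the Euler products converge absolutely there.
\end{enumerate}

\begin{prop}\label{mu-prop}
If $S$ is large enough, there are a number $\sigma_0\in[0,1/2)$ and a holomorphic
function $\mu_S$ on $\Re s>\sigma_0$ such that
\begin{equation}\label{mu-eq}
\mu(s)=\mu_S(s)\,
\frac{L^S(s,\pi')\,L^S(2s,\pi',\Lambda^2)}{L^S(s+1,\pi')\,L^S(2s+1,\pi',\Lambda^2)} .
\end{equation}
In particular, $\mu$ extends meromorphically to $\Re s>\sigma_0$.
\end{prop}

\begin{proof}
Choose $S$ so that all data, including $\varphi$, are unramified outside $S$. For
$v\notin S$ we have $\tG(F_v)\cong\Sp_{4n}(F_v)$ and $\pi_v\cong\pi'_v$. By the
Gindikin--Karpelevich formula \cite{Lan}, $M_v(s)$ sends the normalized spherical
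vector to the normalized spherical vector times
\[
\prod_i\frac{1-c_{v,i}q_v^{-s-1}}{1-c_{v,i}q_v^{-s}}\
\prod_{i<k}\frac{1-c_{v,i}c_{v,k}q_v^{-2s-1}}{1-c_{v,i}c_{v,k}q_v^{-2s}} .
\]
These factors give the quotient in \eqref{mu-eq}. What remains is a matrix
coefficient $\mu_S(s)$ of $\bigotimes_{v\in S}M_v(s)$. By Lemma \ref{local-lem}, it is
holomorphic for $\Re s>\sigma_0=\max_{v\in S}\sigma_v$.
\end{proof}

\section{Main results}\label{main-sec}

Recall Landau's theorem \cite[Ch.~II, \S5]{Wid}: if $b\ge0$ is continuous and
$\int_0^\infty b(r)e^{-rs}\,dr$ has finite abscissa of convergence $\sigma_c$, then the
function it defines has no holomorphic extension to a neighborhood of the real point
$\sigma_c$.

\begin{prop}\label{pole-prop}
If $\ell_\varphi(1)\ne0$, then $\mu$ has a pole at $s=1/2$.
\end{prop}

\begin{proof}
The function $\mu$ is meromorphic for $\Re s>\sigma_0$ and holomorphic for $\Re s$
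large, so it has finitely many poles on the real ray $(1/2,\infty)$. Choose a real
polynomial $p$ with $p(1/2)\ne0$ such that $p\mu$ has no pole on this ray. Take a
nonzero $\psi\ge0$ in $C_c^\infty(\R)$ and put $\beta=p(d/dx)\psi$. Then
$\hat\beta=p\hat\psi$. So $\hat\beta(1/2)\ne0$, and $\mu\hat\beta^2$ has no pole on
$(1/2,\infty)$.

For $r\in\R$, put $\beta_r(x)=\beta(x+r/2)$ and $b(r)=\|\theta_{\beta_r}\|_2^2$. Since
$\hat\beta_r(s)=e^{rs/2}\hat\beta(s)$, Corollary \ref{key-cor} gives
\begin{equation}\label{lower}
b(r)\gg e^{r/2}.
\end{equation}
On the other hand, with $b_0=(\varphi,\varphi)\int\beta^2$, formula \eqref{inner} gives
\[
b(r)-b_0=\frac1{2\pi i}\int_{\Re s=\sigma}\mu(s)\hat\beta(s)^2e^{rs}\,ds .
\]
The function $\hat\beta$ decays rapidly on vertical lines. Hence $b$ is continuous,
and $b(r)-b_0=O_\sigma(e^{\sigma r})$ on all of $\R$, for every large $\sigma$. By
Fourier inversion,
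\[
\mu(s)\hat\beta(s)^2=\int_\R(b(r)-b_0)e^{-rs}\,dr
\]
for $\Re s$ large. The part of this integral over $r<0$ is entire, because $\sigma$ can
be taken arbitrarily large. Therefore
\begin{equation}\label{laplace}
\int_0^\infty b(r)e^{-rs}\,dr=\mu(s)\hat\beta(s)^2+\frac{b_0}{s}+(\text{an entire function}).
\end{equation}

The abscissa of convergence $\sigma_c$ of the left side is finite, and
$\sigma_c\ge1/2$ by \eqref{lower}. The right side is meromorphic for
$\Re s>\sigma_0$, so \eqref{laplace} holds throughout $\Re s>\sigma_c$. By Landau's
theorem, $\sigma_c$ is a pole of $\mu\hat\beta^2$. Our choice of $\beta$ excludes
$\sigma_c>1/2$. Hence $\sigma_c=1/2$, and this point is a pole of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-thm}]
Choose $\varphi$ as in Lemma \ref{nonzero-lem}. By Proposition \ref{pole-prop}, $\mu$
has a pole at $s=1/2$. By \eqref{mu-eq} and (L3), so does
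$L^S(s,\pi')L^S(2s,\pi',\Lambda^2)$. In view of (L1) and (L2), it follows that
$L^S(s,\pi',\Lambda^2)$ has a pole at $s=1$ and that $L^S(1/2,\pi')\ne0$. Local
$L$-factors have no zeros, so $\pi'$ is symplectic and $L(1/2,\pi')\ne0$.

The character $\eta\circ\Nrd$ is trivial on $H(\A)$, which contains $Z(\A)$. Hence
$\pi\otimes(\eta\circ\Nrd)$ also has trivial central character and is
$H$-distinguished. Its transfer is $\pi'\otimes\eta$, so the previous paragraph gives
$L(1/2,\pi'\otimes\eta)\ne0$. Thus $L(1/2,\pi'_E)\ne0$.
\end{proof}

\begin{thebibliography}{FMW}

\bibitem[Bad]{Bad} A.~I. Badulescu, \emph{Global Jacquet--Langlands correspondence,
multiplicity one and classification of automorphic representations}, Invent. Math.
\textbf{172} (2008), 383--438.

\bibitem[BR]{BR} A.~I. Badulescu and D.~Renard, \emph{Unitary dual of $\GL(n)$ at
archimedean places and global Jacquet--Langlands correspondence}, Compos. Math.
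\textbf{146} (2010), 1115--1164.

\bibitem[Ber]{Ber} J.~Bernstein, \emph{On the support of Plancherel measure},
J. Geom. Phys. \textbf{5} (1988), 663--710.

\bibitem[BW]{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete
subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[FMW]{FMW} B.~Feigon, K.~Martin and D.~Whitehouse, \emph{Periods and
nonvanishing of central $L$-values for $\GL(2n)$}, Israel J. Math. \textbf{225}
(2018), 223--266.

\bibitem[FJ]{FJ} S.~Friedberg and H.~Jacquet, \emph{Linear periods}, J. Reine Angew.
Math. \textbf{443} (1993), 91--139.

\bibitem[GL]{GL} S.~Gelbart and E.~Lapid, \emph{Lower bounds for $L$-functions at the
edge of the critical strip}, Amer. J. Math. \textbf{128} (2006), 619--638.

\bibitem[GRS]{GRS} D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{On explicit lifts of
cusp forms from $\GL_m$ to classical groups}, Ann. of Math. \textbf{150} (1999),
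807--866.

\bibitem[GJ]{GJ} R.~Godement and H.~Jacquet, \emph{Zeta functions of simple algebras},
Lecture Notes in Math. 260, Springer, 1972.

\bibitem[Guo]{Guo} J.~Guo, \emph{On a generalization of a result of Waldspurger},
Canad. J. Math. \textbf{48} (1996), 105--142.

\bibitem[HR]{HR} M.~Heumos and S.~Rallis, \emph{Symplectic-Whittaker models for
$\GL_n$}, Pacific J. Math. \textbf{146} (1990), 247--279.

\bibitem[JR]{JR} H.~Jacquet and S.~Rallis, \emph{Symplectic periods}, J. Reine Angew.
Math. \textbf{423} (1992), 175--197.

\bibitem[JS]{JS} H.~Jacquet and J.~Shalika, \emph{On Euler products and the
classification of automorphic representations} I, II, Amer. J. Math. \textbf{103}
(1981), 499--558, 777--815.

\bibitem[Lan]{Lan} R.~P. Langlands, \emph{Euler products}, Yale University Press, 1971.

\bibitem[LO]{LO} E.~Lapid and O.~Offen, \emph{On the distinguished spectrum of
$\Sp_{2n}$ with respect to $\Sp_n\times\Sp_n$}, Kyoto J. Math. \textbf{58} (2018),
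101--171; arXiv:1504.01866.

\bibitem[LR]{LR} E.~Lapid and S.~Rallis, \emph{On the nonnegativity of
$L(\frac12,\pi)$ for $\mathrm{SO}_{2n+1}$}, Ann. of Math. \textbf{157} (2003),
891--917.

\bibitem[LRS]{LRS} W.~Luo, Z.~Rudnick and P.~Sarnak, \emph{On the generalized
Ramanujan conjecture for $\GL(n)$}, Proc. Sympos. Pure Math. \textbf{66}, Part 2,
Amer. Math. Soc., 1999, 301--310.

\bibitem[MOY]{MOY} N.~Matringe, O.~Offen and C.~Yang, \emph{Intertwining periods,
$L$-functions and local-global principles for distinction of automorphic
representations}, arXiv:2509.00441.

\bibitem[MW]{MW} C.~M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and
Eisenstein series}, Cambridge University Press, 1995.

\bibitem[PWZ]{PWZ} A.~Pollack, C.~Wan and M.~Zydor, \emph{On the residue method for
period integrals}, Duke Math. J. \textbf{170} (2021), 1457--1515; arXiv:1903.02544.

\bibitem[Sar]{Sar} P.~Sarnak, \emph{Nonvanishing of $L$-functions on $\Re(s)=1$}, in
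Contributions to automorphic forms, geometry, and number theory, Johns Hopkins
University Press, 2004, 719--732.

\bibitem[Shah]{Shah} F.~Shahidi, \emph{On non-vanishing of twisted symmetric and
exterior square $L$-functions for $\GL(n)$}, Pacific J. Math. \textbf{181} (1997),
no.~3, 311--322.

\bibitem[Shal]{Shal} J.~Shalika, \emph{The multiplicity one theorem for $\GL_n$},
Ann. of Math. \textbf{100} (1974), 171--193.

\bibitem[Tad]{Tad} M.~Tadi\'c, \emph{Classification of unitary representations in
irreducible representations of general linear group (non-Archimedean case)},
Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 335--382.

\bibitem[Vog]{Vog} D.~Vogan, \emph{The unitary dual of $\GL(n)$ over an Archimedean
field}, Invent. Math. \textbf{83} (1986), 449--505.

\bibitem[Wa1]{Wal85} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions
$L$ automorphes en leur centre de sym\'etrie}, Compositio Math. \textbf{54} (1985),
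173--242.

\bibitem[Wa2]{Wal03} J.-L. Waldspurger, \emph{La formule de Plancherel pour les
groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2}
(2003), 235--333.

\bibitem[Wid]{Wid} D.~V. Widder, \emph{The Laplace transform}, Princeton University
Press, 1941.

\bibitem[XZ]{XZ} H.~Xue and W.~Zhang, \emph{Twisted linear periods and a new relative
trace formula}, arXiv:2209.08366.

\end{thebibliography}

\end{document}
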